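\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Th}{\mathrm{M}}
\newcommand{\OP}{\Omega_4^{\mathrm{P}}}
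\newcommand{\st}{\simeq^{\mathrm{st}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\UNil}{UNil}
\newenvironment{clist}[1]{\begin{enumerate}[\normalfont #1]}{\end{enumerate}}

\begin{document}

\title{Stable classification of Poincar\'e 4-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify finite $4$-dimensional Poincar\'e complexes up to homotopy equivalence and connected sum with copies of $S^2\times S^2$, for every fundamental group and orientation character. Two complexes are equivalent if and only if they are Poincar\'e bordant over their normal $1$-type. In the oriented case we calculate this bordism group, which gives a complete set of invariants together with their range.

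We deduce that the stable Kneser conjecture holds for oriented Poincar\'e $4$-complexes and fails for non-orientable ones. For virtually abelian fundamental groups, we also obtain an unstable homotopy classification of the oriented complexes which split off enough copies of $S^2\times S^2$.
\end{abstract}

\maketitle

\section{Introduction}

The usual route to the homotopy classification of closed $4$-manifolds is to classify \emph{Poincar\'e $4$-complexes}, i.e.\ finite CW-complexes which satisfy $4$-dimensional Poincar\'e duality with all local coefficients. This was done for certain finite fundamental groups by Wall \cite{Wa67} and Hambleton--Kreck \cite{HK88}. In general, the Postnikov $2$-type together with the orientation character and the image of the fundamental class is a complete invariant \cite{BB08}. However, it has been made explicit only for special groups, and the recent examples in \cite{HN26,Ni26} show how complicated the answer can be. It is therefore natural to begin with a coarser relation. Let $S=S^2\times S^2$. We write $X\st X'$, and call $X$ and $X'$ \emph{homotopy equivalent up to stabilisation}, if
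\[ X\# aS\simeq X'\# bS \quad\text{for some } a,b\ge 0. \]

For closed oriented manifolds, this relation was determined by Kasprowski--Nicholson--Vesel\'a \cite{KNV25}. Their argument passes through Kreck's classification up to stable homeomorphism \cite{Kr99}, and so it is confined to manifolds. Many Poincar\'e $4$-complexes remain different from all manifolds after stabilisation. The signature need not be multiplicative in finite covers \cite{Wa67}, and the Spivak fibration need not reduce to a vector bundle \cite{HM78}.

In this paper we determine $\st$ for all Poincar\'e $4$-complexes. Let $\BG$ be the classifying space for stable spherical fibrations. The Spivak fibration $X\to\BG$ factors as a $2$-connected map $X\to B$ followed by a $2$-coconnected fibration $\xi\colon B\to\BG$. As for manifolds, we call $\xi$ the \emph{normal $1$-type} of $X$ and the first map a \emph{normal $1$-smoothing}. The normal $1$-type is invariant under $\st$. A normal $1$-smoothing has a class in the Poincar\'e bordism group $\OP(\xi)$, and hence a class in the normal bordism group $\pi_4(\Th\xi)$, where $\Th\xi$ is the Thom spectrum (see Section~\ref{s:background}).

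\begin{thmx}\label{thm:main}
Let $X$, $X'$ be Poincar\'e $4$-complexes, orientable or not, with normal $1$-type $\xi$.
\begin{clist}{(i)}
\item We have $X\st X'$ if and only if $X$ and $X'$ have normal $1$-smoothings with the same class in $\OP(\xi)$.
\item There is a $2$-connected normal map $X\# aS\to X'$ for some $a\ge0$ if and only if $X$ and $X'$ have normal $1$-smoothings with the same class in $\pi_4(\Th\xi)$.
\end{clist}
Every element of $\OP(\xi)$ is the class of a normal $1$-smoothing. Hence the $\st$-classes with normal $1$-type $\xi$ are in bijection with $\OP(\xi)/\Aut(\xi)$.
\end{thmx}

Here $\Aut(\xi)$ is the group of fibre homotopy self-equivalences of $\xi$. The condition in (i) can be tested algebraically. It holds precisely when there is a normal bordism whose quadratic signature in Wall's group $L_4(\Z\pi,w)$ is zero, where $\pi$ is the fundamental group and $w$ the orientation character (Theorem~\ref{thm:marked}). Accordingly, there is an exact sequence
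\begin{equation}\label{eq:LJQ}
\pi_5(\Th\xi)\xrightarrow{\ \sigma\ }L_4(\Z\pi,w)\xrightarrow{\ \iota\ }\OP(\xi)\longrightarrow\pi_4(\Th\xi).
\end{equation}

\begin{remark}
\begin{clist}{(a)}
\item Theorem~\ref{thm:main} is the analogue of \cite[Theorem~C]{Kr99}. It makes no assumption on $\pi$, and it includes complexes which receive no normal map from a manifold.
\item In particular, two closed $4$-manifolds are homotopy equivalent up to stabilisation if and only if they are Poincar\'e bordant over their normal $1$-type. This includes non-orientable manifolds, which are not treated in \cite{KNV25}.
\item The sequence \eqref{eq:LJQ} is a portion of the Poincar\'e bordism sequence, which in dimensions at least five is due to Levitt, Jones, Quinn and Hausmann--Vogel (see \cite{HV93} and the discussion in \cite{La22}). For recent work on Poincar\'e surgery, see \cite{Kl26}. We do not use these results. The new point here is that bordism determines the homotopy type up to stabilisation.
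\end{clist}
\end{remark}

Kreck's proof uses a handle decomposition of the bordism, which we do not have. Instead we use the homotopy pullback $X\times_BX'$ to construct a single Poincar\'e complex with normal maps to both $X$ and $X'$, and then cancel the two surgery obstructions simultaneously.

\subsection{Comparison between Poincar\'e complexes and manifolds}

In the oriented case we calculate $\OP(\xi)$. Let $\xi^{\Top}$ be the pullback of $\xi$ to $\mathrm{BTop}$, so that $\Omega_4(\xi^{\Top})$ is the bordism group in Kreck's theorem. Let
\[ I_0\colon\Z\to L_4(\Z\pi),\qquad \kappa_2\colon H_2(\pi;\Z/2)\to L_4(\Z\pi) \]
be the first two components of the assembly map, and put $\cC(\pi)=L_4(\Z\pi)/(\im I_0+\im\kappa_2)$.

By \cite{Ha19,La22}, every oriented Poincar\'e $4$-complex $X$ receives a degree one normal map $f\colon M\to X$ from a closed smooth manifold. Let $\theta(f)$ be its surgery obstruction and let $s(X)\in\cC(\pi)$ be the class of $\theta(f)$. Let $c_*[X]\in H_4(\pi;\Z)$ be the image of the fundamental class. If the universal cover $\wt X$ is spin, then each $y\in H_2(\pi;\Z/2)$ determines a class $[y]\in\Omega_4(\xi^{\Top})$ of signature zero, as in \cite{KNV25} (see Section~\ref{s:oriented}).

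\begin{thmx}\label{thm:oriented}
Let $\xi$ be the normal $1$-type of an oriented Poincar\'e $4$-complex with fundamental group $\pi$.
\begin{clist}{(i)}
\item If the universal cover is not spin, then $X\mapsto(\sign(X),c_*[X],s(X))$ is an isomorphism
\[ \OP(\xi)\cong\Z\oplus H_4(\pi;\Z)\oplus\cC(\pi). \]
\item If the universal cover is spin, then $X\mapsto([M],-\theta(f))$ is an isomorphism from $\OP(\xi)$ to the cokernel of
\[ \Z\oplus H_2(\pi;\Z/2)\to\Omega_4(\xi^{\Top})\oplus L_4(\Z\pi),\quad (n,y)\mapsto\big(n[E_8]+[y],\,-I_0(n)-\kappa_2(y)\big). \]
In particular, there is an exact sequence
\[ 0\to\Omega_4(\xi^{\Top})/[\ker\kappa_2]\to\OP(\xi)\xrightarrow{\ s\ }\cC(\pi)\to0. \]
\end{clist}
\end{thmx}

Injectivity of the first map in this sequence recovers the classification of manifolds in \cite[Theorem~3.2(iv)]{KNV25}. Stable surgery \cite{CS71} already shows that $s(X)$ is the obstruction to $X$ being stably a manifold. Theorem~\ref{thm:oriented} describes all of the fibres of $s$. For example, Shaneson splitting gives
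\[ \cC(\Z^n)\cong\bigoplus_{k\ge1}H_{4k}(\Z^n;\Z)\oplus H_{4k+2}(\Z^n;\Z/2). \]
So for $\pi=\Z^n$ the classification involves group homology in every even degree up to $n$, while for manifolds only degrees up to four occur.

We next consider connected sums. A closed oriented $4$-manifold whose fundamental group is a free product splits accordingly after stabilisation \cite{KLT95,Hi95}. This is the stable form of Kneser's conjecture. The splitting problem for certain Poincar\'e $4$-complexes is raised by Hillman in \cite{Hi20}. Stably, the answer depends on orientability.

\begin{thmx}\label{thm:kneser}
\begin{clist}{(i)}
\item Let $X$ be an oriented Poincar\'e $4$-complex with $\pi_1(X)=G_1*G_2$. Then $X\st X_1\#X_2$ for Poincar\'e $4$-complexes $X_i$ with $\pi_1(X_i)=G_i$.
\item There are infinitely many $\st$-classes of Poincar\'e $4$-complexes with the normal $1$-type of $\RP^4\#\RP^4$. Only finitely many of them contain a connected sum of two complexes which are not simply connected.
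\end{clist}
\end{thmx}

\subsection{From stable to unstable classification}

To pass from $\st$ to $\simeq$, one needs to cancel copies of $S$. For manifolds, homotopy cancellation is obtained in \cite{KNV25} from cancellation up to homeomorphism, using the disc embedding theorem. The following holds for Poincar\'e complexes.

\begin{thmx}\label{thm:cancel}
Let $X\st X'$ be oriented Poincar\'e $4$-complexes with $\chi(X)=\chi(X')$, whose fundamental group contains $\Z^n$ with finite index. If $X\simeq X''\#(n+2)S$ for some Poincar\'e $4$-complex $X''$, then $X\simeq X'$.
\end{thmx}

So the Euler characteristic and the invariants of Theorem~\ref{thm:oriented} classify such complexes up to homotopy equivalence. This applies, for every finite fundamental group, to all oriented complexes which split off two copies of $S$. The bound agrees with that of Khan for manifolds \cite{Kh17}.

Two points are left open. For manifolds with finite fundamental group, one copy of $S$ is enough \cite{HK93}, and we have not proved this for Poincar\'e complexes. Also, in the non-orientable case we do not determine the image of the last map in \eqref{eq:LJQ}. By Proposition~\ref{prop:compare}, the latter amounts to the following.

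\begin{question}
For a non-orientable normal $1$-type, which classes in $H_1(\pi;\Z/2)$ are Poincar\'e dual to the obstruction to reducing the Spivak fibration to a vector bundle?
\end{question}

All of our results concern homotopy types. They do not address Wall's problem of whether a single stabilisation makes homeomorphic closed oriented smooth $4$-manifolds diffeomorphic.

\subsection*{Organisation of the paper}
Section~\ref{s:background} defines the bordism groups, recalls the quadratic signature and explains how to do surgery inside a Poincar\'e $4$-complex. Theorem~\ref{thm:main} is proved in Section~\ref{s:main}, where the two main steps are Propositions~\ref{prop:zero} and~\ref{prop:common}. Theorems~\ref{thm:oriented}, \ref{thm:kneser} and~\ref{thm:cancel} are proved in Sections~\ref{s:oriented}, \ref{s:kneser} and~\ref{s:cancel} respectively.

\subsection*{Conventions}
Poincar\'e complexes and pairs are homotopy finite. They are connected unless they are representatives of bordism classes or bordisms. All $L$-groups carry the decoration $h$. A map is $2$-connected if it is bijective on $\pi_0$ and $\pi_1$ and onto on $\pi_2$. It is $2$-coconnected if it is injective on $\pi_2$ and bijective on all higher homotopy groups.

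\section{Surgery theory for Poincar\'e 4-complexes}\label{s:background}

We fix a $2$-coconnected fibration $\xi\colon B\to\BG$ such that $B$ is connected and $\pi=\pi_1(B)$ is finitely presented. Let $w=w_1(\xi)$, and let $\Lambda=\Z\pi$ with the $w$-twisted involution.

\subsection{Normal and Poincar\'e bordism}

For a space $Y$ with a map $c\colon Y\to B$, let $\Th Y$ be the Thom spectrum of $c^*\xi$. Thus $\Th B=\Th\xi$.

\begin{definition}
A \emph{normal $n$-space over $\xi$} is a finite complex $X$ with a map $c\colon X\to B$ and a class $\rho_X\in\pi_n(\Th X)$. It is a \emph{Poincar\'e $\xi$-complex} if the image of $\rho_X$ in $H_n(X;\Z^w)$ is a fundamental class for Poincar\'e duality. We then call $(c,\rho_X)$ a \emph{$\xi$-structure}. Two $\xi$-structures are identified if a homotopy between the maps to $B$ carries one class to the other.

The same definitions apply to pairs. The group $\OP(\xi)$ consists of the $4$-dimensional Poincar\'e $\xi$-complexes modulo boundaries of Poincar\'e $\xi$-pairs. The bordism group of normal $n$-spaces is $\pi_n(\Th\xi)$.
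\end{definition}

The Spivak fibration of a Poincar\'e complex or pair, together with its class $\rho$, is unique up to a unique homotopy class of equivalences \cite[\S3]{Wa67}. So $\xi$-structures on $X$ are the same as vertical homotopy classes of lifts of the Spivak fibration along $\xi$. On a topological manifold, they are the same as lifts of the stable normal bundle along $\xi^{\Top}$.

A $\xi$-structure is a normal $1$-smoothing if $c$ is $2$-connected. By uniqueness of Moore--Postnikov factorisations, $\Aut(\xi)$ acts transitively on the normal $1$-smoothings of a given complex.

A \emph{normal map} $f\colon Z\to X$ of Poincar\'e $\xi$-complexes is a map over $B$ with $f_*\rho_Z=\rho_X$. It has degree one, so it is $2$-connected as soon as it is an isomorphism on $\pi_1$. A degree one normal map in the usual sense, from a manifold to $X$, is an example once the manifold is given the induced $\xi$-structure.

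We will use the following twice.

\begin{lemma}\label{lem:join}
Let $Y_1\to Y_0\leftarrow Y_2$ be $2$-connected maps of spaces over $B$, with homotopy pullback $Y$. Let $P$ be the homotopy pushout of $Y_1\leftarrow Y\to Y_2$. Then $\pi_k(\Th Y_0,\Th P)=0$ for $k\le5$.
\end{lemma}

\begin{proof}
The homotopy fibre of $P\to Y_0$ is the join of the homotopy fibres of the two given maps. These are simply connected, so their join is $4$-connected. Hence $Y_0$ is obtained from $P$ by attaching cells of dimension at least six, and the same is true of the Thom spectra.
\end{proof}

\subsection{The quadratic signature}

We say that $W$ is a bordism \emph{from $X$ to $X'$} if $\partial W=X\sqcup-X'$. The following is due to Ranicki \cite[\S\S7.3--7.4]{Ra81}; see also \cite[\S3]{KMM13}. It is a chain level construction and needs no restriction on the dimension.

\begin{theorem}\label{thm:ranicki}
Every $5$-dimensional normal pair $(W,\partial W)$ over $\xi$ whose boundary is Poincar\'e has a quadratic signature $\sigma(W)\in L_4(\Lambda)$, with the following properties.
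\begin{clist}{(i)}
\item It depends only on $\partial W$ and the image of $\rho_W$ in $\pi_5(\Th\xi,\Th\partial W)$.
\item It is additive under disjoint union and under gluing along boundary components.
\item It vanishes if $(W,\partial W)$ is a Poincar\'e pair.
\item If $W$ is the mapping cylinder of a normal map $f\colon Z\to X$, viewed as a bordism from $Z$ to $X$, then $\sigma(W)$ is the surgery obstruction $\theta(f)$.
\end{clist}
\end{theorem}

In particular, $\theta$ is additive under composition. If $f\colon Z\to X$ is a normal map of normal $1$-smoothings, then $K=\ker(\pi_2(Z)\to\pi_2(X))$ is a finitely generated stably free $\Lambda$-module. It carries a nonsingular quadratic form, the \emph{kernel form}, which represents $\theta(f)$ \cite{Ra80}. The underlying hermitian form is the restriction of the intersection form of $Z$. If $w=0$, then this determines the quadratic form.

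\subsection{Surgery in a handlebody}\label{ss:handles}

The next lemma is a version of \cite[Lemma~2.8]{Wa99}.

\begin{lemma}\label{lem:split}
Every Poincar\'e $4$-complex $X$ is homotopy equivalent to a union $X_0\cup_{\partial H}H$, where $H$ is a connected smooth $4$-dimensional $1$-handlebody, $(X_0,\partial H)$ is a Poincar\'e pair, $\pi_1(H)\to\pi_1(X)$ is onto and $\pi_1(X_0)\to\pi_1(X)$ is an isomorphism. Moreover $H^i(X_0;A)=0$ for all $i\ge3$ and all local systems $A$.
\end{lemma}

\begin{proof}
Choose a map from a finite wedge of circles $R$ to $X$ which is onto on $\pi_1$. By \cite[Theorem~A]{Kl99}, an $r$-connected map from a finite $k$-complex to a Poincar\'e $n$-complex underlies a Poincar\'e embedding if $k\le n-3$ and $r\ge2k-n+2$. For $k=1$ and $n=4$, this gives $X\simeq X_0\cup_NR$, where $(R,N)$ and $(X_0,N)$ are Poincar\'e pairs and $N\to R$ is $2$-connected.

So $N$ is a Poincar\'e $3$-complex with free fundamental group. By Hendriks' classification \cite{He77}, it is determined by this group and its orientation character. Therefore $(R,N)\simeq(H,\partial H)$ for a $1$-handlebody $H$. The claim about $\pi_1(X_0)$ follows from van Kampen's theorem. Finally, $H^i(X_0;A)\cong H_{4-i}(X,H;A^w)$, which vanishes for $i\ge3$.
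\end{proof}

For a space $Y$ over $B$, let $Y^{\OO}$ be the homotopy pullback $Y\times_{\BG}\mathrm{BO}$. The map $Y^{\OO}\to Y$ is $2$-connected because $\G/\OO$ is simply connected. The group $\pi_n(\Th Y^{\OO})$ is the bordism group of smooth $n$-manifolds with a normal structure in $Y^{\OO}$.

Suppose that $X=X_0\cup H$ has a $\xi$-structure. Then $\rho_X$ determines classes
\[ \rho_0\in\pi_4(\Th X_0,\Th\partial H),\qquad\rho_H\in\pi_4(\Th H,\Th\partial H). \]
By uniqueness of the Spivak fibration of $(H,\partial H)$, the inclusion of $H$ lifts to a normal structure $H\to X^{\OO}$ whose Pontryagin--Thom class is $\rho_H$. We may thus regard $\rho_X$ as glued from a representative of $\rho_0$ and a Pontryagin--Thom collapse for $H$.

Replacing $H$ by another $B^{\OO}$-manifold $V$ with the same boundary gives a Poincar\'e $\xi$-complex $X_0\cup V$. A bordism of such manifolds relative to the boundary gives a Poincar\'e bordism. In particular, $X\#S$ has a $\xi$-structure which is Poincar\'e bordant to $X$. The collapse $X\#S\to X$ is then a normal map with hyperbolic kernel form.

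\begin{lemma}\label{lem:represent}
Every element of $\OP(\xi)$ is represented by a normal $1$-smoothing.
\end{lemma}

\begin{proof}
Take a nonempty representative, apply Lemma~\ref{lem:split} to each component and let $V$ be the union of the handlebodies. Since $\pi$ is finitely presented and $\pi_2(B^{\OO})$ is finite, surgeries on embedded $0$- and $1$-spheres in the interior of $V$ make $V\to B^{\OO}$ a $2$-connected map. The resulting Poincar\'e complex is connected, and its fundamental group is generated by the image of $\pi_1(V)$. Hence its map to $B$ is also $2$-connected.
\end{proof}

The following construction goes back to Wall \cite[\S5]{Wa67}.

\begin{lemma}\label{lem:realise}
Let $X$ be a normal $1$-smoothing and let $x\in L_4(\Lambda)$. Then there is a $2$-connected normal map $X_x\to X$ with surgery obstruction $x$, which is a homeomorphism over a ball in $H$.
\end{lemma}

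\begin{proof}
Write $X=X_0\cup H$ and $F=\pi_1(H)$. Represent $x$ by a form on a free module, and lift it to a possibly singular quadratic form over $\Z F$. As in the proof of \cite[Theorem~5.8]{Wa99}, attach $2$-handles to $H$ along a link obtained from the unlink by a regular homotopy with these intersections and self-intersections. This gives a degree one normal map $g\colon(V,\partial V)\to(H,\partial H)$ which is an isomorphism on $\pi_1$ and whose kernel is the lifted form.

The restriction $\partial V\to\partial H$ is onto on $\pi_1$. It is a $\Lambda$-homology equivalence because the form is nonsingular over $\Lambda$. Let $X_x$ be the homotopy pushout of $X_0\leftarrow\partial V\to V$. Then $\pi_1(X_x)=\pi$. Both $(X_0,\partial V)$ and $(V,\partial V)$ satisfy duality with coefficients in all $\Lambda$-modules, so $X_x$ is a Poincar\'e complex.

The maps $\Th X_x\to\Th V/\Th\partial V$ and $\Th X\to\Th H/\Th\partial H$ have the same fibre $\Th X_0$. So $\rho_X$ and the Pontryagin--Thom class of $V$ have a common lift to $\pi_4(\Th X_x)$. With this class, $\mathrm{id}\cup g$ is the required normal map.
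\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{Normal maps with vanishing surgery obstruction}

We first show that a $2$-connected normal map is determined by its kernel form. In the oriented case this is due to Hegenbarth--Repov\v{s}--Spaggiari \cite{HRS05}; see also \cite{Hi20}. When $\pi$ contains orientation-reversing involutions, we have to use the quadratic refinement as well.

\begin{lemma}\label{lem:kernel}
Let $f\colon Z\to X$ and $f'\colon Z'\to X$ be normal maps of normal $1$-smoothings whose kernels are free and whose kernel forms are isometric. Then there is a homotopy equivalence $h\colon Z'\to Z$ with $fh\simeq f'$.
\end{lemma}

\begin{proof}
Use the isometry to identify both kernels with a module $K$. Let
\[ p\colon E=\wt X\times_\pi K(K,2)\to X, \]
with zero section $z$ and tautological class $u\in H^2(E,z(X);K)$. The cone of the Umkehr map $f^!\colon C_*(\wt X)\to C_*(\wt Z)$ is equivalent to $K$, concentrated in degree two. The projection $e\colon C_*(\wt Z)\to K[2]$ is a class in $H^2(Z;K)$, and so defines a lift $F\colon Z\to E$ of $f$. This is an isomorphism on $\pi_1$ and $\pi_2$. It also maps $H_3(\wt Z)$ onto $H_3(\wt E)=H_3(\wt X)$, so it is $3$-connected. Define $F'\colon Z'\to E$ in the same way. We claim that
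\begin{equation}\label{eq:classes}
F_*[Z]=F'_*[Z']\in H_4(E;\Z^w).
\end{equation}

The cup square identifies $H_4(K(K,2))$ with the group $\Gamma(K)$ of symmetric tensors in $K\otimes_\Z K$. The Serre spectral sequence of $p$ gives an exact sequence
\[ \Z^w\otimes_\Lambda\Gamma(K)\xrightarrow{\ i\ }H_4(E;\Z^w)\xrightarrow{(p_*,\ p_*(u\frown-))}H_4(X;\Z^w)\oplus H_2(X;K^w). \]
Since $ef^!\simeq0$, the components of $e$ with respect to a basis of $K$ are Poincar\'e dual to elements of $\ker f_*$. Hence $f_*(e\frown[Z])=0$. So both sides of \eqref{eq:classes} map to $([X],0)$, and their difference lies in the image of $i$.

To detect this image, let $P_*$ be the standard free resolution of $\Z$ over $\Z C_2$. Let
\[ T=\Hom_{\Z C_2}(P_*,K[2]\otimes_\Z K[2]), \]
with $\pi$ acting diagonally. The symmetric construction on $\wt E$, followed by $u\otimes u$, is a $\pi$-equivariant chain map $C_*(\wt E)\to T$. It induces a homomorphism to hyperhomology
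\[ \Phi\colon H_4(E;\Z^w)\to H_4(\pi;T^w). \]
We have $H_4(T)=\Gamma(K)$, and $\Phi\circ i$ is the edge homomorphism of the hyperhomology spectral sequence. The other nonzero homology groups of $T$ lie in degrees at most two and are isomorphic to $K/2K$. This module is induced from the trivial group, so it has no group homology in positive degrees. Thus no differential reaches $H_0(\pi;\Gamma(K)^w)$. There is no convergence issue, since $T$ is the filtered colimit of its bounded truncations. So $\Phi\circ i$ is injective.

It remains to calculate $\Phi(F_*[Z])$. The map $f^!$ is induced by a stable $\pi$-map. Its quadratic construction $\psi$ satisfies
\[ N\psi\simeq\pm\big(\varphi_Z\circ f^!-(f^!\otimes f^!)\circ\varphi_X\big), \]
where $\varphi$ is the symmetric construction and $N$ is the norm map for $C_2$ \cite[\S1]{Ra80}. This chain homotopy is natural, and hence $\pi$-equivariant (see also \cite{CR17}, and compare Weiss' visible signature \cite{We92}). We apply $e\otimes e$, and use that $ef^!\simeq0$ and $f^![X]=[Z]$, to get
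\[ \Phi(F_*[Z])=\pm N\big((e\otimes e)\psi[X]\big). \]
Here $(e\otimes e)\psi[X]\in\Z^w\otimes_\Lambda\mathrm{Sym}^2(K)$ is, by definition, the kernel form of $f$ regarded as a form on $K^*$. The same formula holds for $f'$. So the two sides of \eqref{eq:classes} have the same image under $\Phi$, which proves the claim.

We finish as in \cite[Lemma~1.3]{HK88}. Since $F$ is $3$-connected, the only obstruction to lifting $F'$ along $F$ lies in
\[ H^4(Z';\pi_4(E,Z))\cong H_4(E,Z;\Z^w). \]
It is the image of $F'_*[Z']$, which vanishes by \eqref{eq:classes}. A lift $h\colon Z'\to Z$ satisfies $fh\simeq f'$, so it has degree one. It is an isomorphism on $\pi_1$ and $\pi_2$, and therefore a homotopy equivalence by Poincar\'e duality.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $f\colon Z\to X$ be a normal map of normal $1$-smoothings with $\theta(f)=0$. Then there is a homotopy equivalence $Z\#aS\simeq X\#bS$ which preserves the $\xi$-structures, for some $a,b\ge0$.
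\end{proposition}

\begin{proof}
After stabilising $Z$, the kernel form is hyperbolic on a free module of rank $2b$. Let $Z'=X\#bS$. Lemma~\ref{lem:kernel} gives a homotopy equivalence $h\colon Z'\to Z$ over $X$. We need to compare the classes $\rho=\rho_{Z'}$ and $\rho'=h_*^{-1}\rho_Z$ in $\pi_4(\Th Z')$.

Both map to $\rho_X$. Up to homotopy, $X$ is obtained from $Z'$ by attaching $3$-cells to the punctured copy $U\subset Z'$ of $bS$. So $\rho'-\rho$ comes from $\pi_4(\Th U)$. By Atiyah duality, $\rho'=g\cdot\rho$ for a map $g\colon Z'\to\G$ which is constant, with value the identity, outside $U$. Since $U$ is simply connected, we may assume that $g$ is constant on the $1$-skeleton.

View $g$ as a self-homotopy of the map $Z'\to\BG$. Over the $1$-skeleton, it lifts to the constant homotopy of $Z'\to B$. The fibre of $\xi$ has no homotopy groups in degrees two and higher, so this lift extends over $Z'\times[0,1]$ relative to both ends. Hence $\rho$ and $\rho'$ define the same $\xi$-structure.
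\end{proof}

\subsection{A common source for normally bordant complexes}

\begin{proposition}\label{prop:common}
Let $X$, $X'$ be normal $1$-smoothings, and let $W$ be a normal bordism from $X$ to $X'$. Then there is a normal $1$-smoothing $Z$ with normal maps $f\colon Z\to X$ and $f'\colon Z\to X'$ such that
\[ \sigma(W)=\theta(f')-\theta(f). \]
If $X$ is a topological manifold, then $Z$ can be chosen to be one too.
\end{proposition}

\begin{proof}
Let $Y=X\times_BX'$ be the homotopy pullback, and let $P$ be the double mapping cylinder of $X\leftarrow Y\to X'$. Both projections from $Y$ are $2$-connected. By Lemma~\ref{lem:join}, the class of $W$ in $\pi_5(\Th\xi,\Th X\vee\Th X')$ lifts to an element
\[ t\in\pi_5(\Th P,\Th X\vee\Th X')\cong\pi_4(\Th Y). \]
The two projections send $t$ to $\rho_X$ and $\rho_{X'}$.

It suffices to represent $t$ by a Poincar\'e complex $Z\to Y$ which induces an isomorphism on $\pi_1$. Indeed, the projections then give $2$-connected normal maps $f$ and $f'$. Their double mapping cylinder has the same class as $W$, and the formula for $\sigma(W)$ follows from Theorem~\ref{thm:ranicki}.

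Write $X=X_0\cup H$ as in Lemma~\ref{lem:split}. The fibre of $Y\to X$ is simply connected and $X_0$ has no cohomology above degree two. So there is a section $X_0\to Y$ over $X_0$. Together with the normal structure $H\to X^{\OO}$, it gives a map of pairs $(X_0,\partial H)\to(Y,Y^{\OO})$. Let
\[ r\in\pi_4(\Th Y,\Th Y^{\OO}) \]
be the image of $\rho_0$. Now Lemma~\ref{lem:join}, applied to $Y\to X\leftarrow X^{\OO}$, shows that
\[ \pi_4(\Th Y,\Th Y^{\OO})\to\pi_4(\Th X,\Th X^{\OO}) \]
is an isomorphism. Since $H$ lifts to $X^{\OO}$, the classes $\rho_0$ and $\rho_X$ have the same image in the target. It follows that $r$ is the image of $t$.

In particular, the boundary of $r$ in $\pi_3(\Th Y^{\OO})$ is zero. This means that $\partial H$ bounds a smooth $Y^{\OO}$-manifold $V$. The Poincar\'e complex $Z=X_0\cup_{\partial H}V$ represents a class $t'\in\pi_4(\Th Y)$ whose image is also $r$. So $t-t'$ comes from $\pi_4(\Th Y^{\OO})$. After adding a closed $Y^{\OO}$-manifold to $V$, we have $t'=t$.

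By surgery in the interior of $V$, we can make $V$ connected with $\pi_1(V)\cong\pi_1(Y^{\OO})=\pi$. Since $\pi_1(X_0)\cong\pi$ and $\pi_1(\partial H)\to\pi$ is onto, van Kampen's theorem gives $\pi_1(Z)\cong\pi$, as required.

If $X$ is a manifold, take $H$ to be an embedded handlebody. Then $X_0$ and $Z$ are manifolds.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:marked}
For normal $1$-smoothings $X$ and $X'$, the following are equivalent.
\begin{clist}{(i)}
\item There is a homotopy equivalence $X\#aS\simeq X'\#bS$ which preserves the $\xi$-structures, for some $a,b\ge0$.
\item $[X]=[X']\in\OP(\xi)$.
\item There is a normal bordism $W$ from $X$ to $X'$ with $\sigma(W)=0$.
\end{clist}
\end{theorem}

\begin{proof}
Stabilisation preserves the Poincar\'e bordism class, so (i) implies (ii). Theorem~\ref{thm:ranicki}(iii) shows that (ii) implies (iii).

Assume (iii). Proposition~\ref{prop:common} gives normal maps $f\colon Z\to X$ and $f'\colon Z\to X'$ with the same surgery obstruction $x$. Let $g\colon Z_{-x}\to Z$ be as in Lemma~\ref{lem:realise}. Then $\theta(fg)=\theta(f'g)=0$. Applying Proposition~\ref{prop:zero} to both maps gives (i).
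\end{proof}

\begin{corollary}\label{cor:sequence}
There is a homomorphism $\iota\colon L_4(\Lambda)\to\OP(\xi)$ such that $[X]-[X']=\iota(\sigma(W))$ for every normal bordism $W$ from a Poincar\'e $\xi$-complex $X$ to another one $X'$. The sequence \eqref{eq:LJQ} is exact.
\end{corollary}

\begin{proof}
Let $A$ be the kernel of $\OP(\xi)\to\pi_4(\Th\xi)$. By Theorem~\ref{thm:ranicki}, the quadratic signature of a normal null-bordism defines a homomorphism $A\to L_4(\Lambda)/\sigma(\pi_5(\Th\xi))$. It sends $[X_x]-[X]$ to $x$, so it is onto.

Suppose that $[X]$ is in its kernel. After adding a closed normal space to the null-bordism, we may assume that its quadratic signature is zero. By Lemma~\ref{lem:represent}, we can replace $X$ and the empty complex by Poincar\'e bordant normal $1$-smoothings. Then Theorem~\ref{thm:marked} gives $[X]=0$. So the homomorphism is bijective, and its inverse defines $\iota$.
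\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Aut(\xi)$ acts transitively on normal $1$-smoothings, every normal $1$-smoothing of $X\#aS$ is the stabilisation of one of $X$. So (i) follows from Theorem~\ref{thm:marked}. The final assertions follow from (i) and Lemma~\ref{lem:represent}.

For (ii), the mapping cylinder of a normal map is a normal bordism. Conversely, let $W$ be a normal bordism from $X$ to $X'$ and put $x=\sigma(W)$. Then $[X]=[X'_x]$ by Corollary~\ref{cor:sequence}. So Theorem~\ref{thm:marked} gives a $2$-connected normal map
\[ X\#aS\simeq X'_x\#bS\to X'_x\to X'.\qedhere \]
\end{proof}

\section{Calculation of the bordism group}\label{s:oriented}

We now compare $\OP(\xi)$ with the bordism group of topological manifolds. Let
\[ j\colon\Omega_4(\xi^{\Top})\to\OP(\xi) \]
be the forgetful map. The only obstruction to reducing the Spivak fibration of a Poincar\'e $4$-complex $X$ to a vector bundle is the Gitler--Stasheff class $e_1(X)\in H^3(X;\Z/2)$ \cite{La22}. It is a characteristic class of spherical fibrations. So $X\mapsto c_*(e_1(X)\frown[X])$ defines a homomorphism $\varepsilon\colon\OP(\xi)\to H_1(\pi;\Z/2)$, which factors through $\pi_4(\Th\xi)$.

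\begin{proposition}\label{prop:compare}
The sequence
\[ \Omega_4(\xi^{\Top})\oplus L_4(\Lambda)\xrightarrow{\ j+\iota\ }\OP(\xi)\xrightarrow{\ \varepsilon\ }H_1(\pi;\Z/2) \]
is exact. The kernel of $j+\iota$ is generated by the elements
\[ R(f)=\big([Z]-[N],\,-\theta(f)\big), \]
where $f\colon Z\to N$ runs over the normal maps of normal $1$-smoothings for which $Z$ and $N$ are topological manifolds.
\end{proposition}

\begin{proof}
The map $\varepsilon$ vanishes on manifolds and on the image of $\iota$. If $X$ is a normal $1$-smoothing with $\varepsilon[X]=0$, then $e_1(X)=0$. So there is a normal map $f\colon M\to X$ from a manifold, and $[X]=j[M]-\iota(\theta(f))$. This proves exactness.

Each $R(f)$ lies in the kernel of $j+\iota$ by Corollary~\ref{cor:sequence}. Conversely, suppose that $j[M]+\iota(x)=0$, where $M$ is a normal $1$-smoothing. Choose a normal $1$-smoothing $N$ which represents $0\in\Omega_4(\xi^{\Top})$. Then $M_x$ is Poincar\'e bordant to $N$. So there is a normal bordism from $M$ to $N$ with quadratic signature $-x$.

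Proposition~\ref{prop:common} gives a manifold $Z$ with normal maps $f\colon Z\to M$ and $f'\colon Z\to N$ such that $\theta(f)-\theta(f')=x$. Hence $([M],x)=R(f')-R(f)$.
\end{proof}

Assume from now on that $w=0$. For a closed oriented topological $4$-manifold $N$, the normal invariants in the usual sense form the group $\Z\oplus H_2(N;\Z/2)$. A degree one normal map $f\colon Z\to N$ with invariant $(n,y)$ satisfies
\begin{equation}\label{eq:theta}
\sign(Z)-\sign(N)=8n,\qquad\theta(f)=I_0(n)+\kappa_2(c_*y);
\end{equation}
see \cite[Proposition~3.6]{Da05}.

Suppose that the universal cover of $N$ is spin. The James spectral sequence filters $\Omega_4(\xi^{\Top})$ by subgroups
\[ F_{0,4}\le F_{2,2}\le F_{3,1}\le F_{4,0}. \]
The group $F_{0,4}\cong\Z$ is generated by the $E_8$-manifold, and it is split off $F_{2,2}$ by $\sign/8$. The quotient $F_{2,2}/F_{0,4}$ is a quotient of $H_2(\pi;\Z/2)$. We write $[y]\in F_{2,2}$ for the element of signature zero determined by $y\in H_2(\pi;\Z/2)$.

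There is a similar filtration on the bordism group over $N\times_{K(\Z/2,2)}\mathrm{BSTop}$, where both maps are given by $w_2$. This group maps to $\Omega_4(\xi^{\Top})$. We will use \cite[Theorem~2.14]{KNV25} and its proof, which extend a theorem of Davis \cite{Da05}. They show that, if $f$ is $2$-connected with invariant $(n,y)$, then $Z$ has exactly one normal structure over $f$ for which $[Z]-[N]$ lies in $F_{2,2}$. For this structure,
\begin{equation}\label{eq:davis}
[Z]-[N]=n[E_8]+[c_*y]\in\Omega_4(\xi^{\Top}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
We have $\varepsilon=0$ by \cite{Ha19,La22}. So $\OP(\xi)$ is the quotient of $\Omega_4(\xi^{\Top})\oplus L_4(\Z\pi)$ by the elements $R(f)$, and the class of $X$ is represented by $([M],-\theta(f))$ for any normal map $f\colon M\to X$ from a manifold. It remains to calculate the elements $R(f)$.

Let $f\colon Z\to N$ be as in Proposition~\ref{prop:compare}. By definition, $f$ is only covered by a map of spherical fibrations. After stabilising $Z$, its kernel is free, so $N$ is obtained from $Z$ up to homotopy by attaching $3$-cells. Since $w_2(Z)=f^*w_2(N)$, the stable normal bundle of $Z$ extends over these cells. Hence $f$ also underlies a degree one normal map in the usual sense. As $w=0$, the surgery obstruction is determined by the intersection form on the kernel, so it is the same in both senses. Thus \eqref{eq:theta} applies. Every pair $(n,y)$ occurs, and $c_*\colon H_2(N;\Z/2)\to H_2(\pi;\Z/2)$ is onto.

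(i) Here $\Omega_4(\xi^{\Top})\cong\Z\oplus\Z/2\oplus H_4(\pi;\Z)$ by the signature, the Kirby--Siebenmann invariant and the fundamental class. Freedman's manifold ${*\CP^2}$ gives a homotopy equivalence $N\#{*\CP^2}\to N\#\CP^2$, whose relation kills the summand $\Z/2$. By \eqref{eq:theta}, the remaining relations in $\Z\oplus H_4(\pi;\Z)\oplus L_4(\Z\pi)$ are the elements
\[ \big(8n,\,0,\,-I_0(n)-\kappa_2(y)\big),\qquad n\in\Z,\ y\in H_2(\pi;\Z/2). \]
The map $I_0$ is split by one eighth of the signature of the augmented form, and this splitting vanishes on the image of $\kappa_2$. The result follows.

(ii) We need to show that the normal structure on $Z$ induced by $f$ is the one for which \eqref{eq:davis} holds. Consider the map of James spectral sequences induced by
\[ N\times_{K(\Z/2,2)}\mathrm{BSTop}\to N\times_{K(\Z/2,2)}\mathrm{BSG}. \]
The fibres of both spaces over $N$ are $2$-connected, so the map is an isomorphism on the rows $E^2_{*,0}$ and $E^2_{*,1}$. Since $H_5(N;\Z)=0$, it is injective on $E^\infty_{4,0}$ and $E^\infty_{3,1}$.

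The class $[Z]-[N]$ maps to zero in the normal bordism group of the target, because $f_*\rho_Z=\rho_N$. So it lies in $F_{2,2}$, and \eqref{eq:davis} holds. Together with \eqref{eq:theta}, this gives
\[ R(f)=\big(n[E_8]+[c_*y],\,-I_0(n)-\kappa_2(c_*y)\big), \]
which proves the description of $\OP(\xi)$. The exact sequence follows because $I_0(n)+\kappa_2(y)=0$ if and only if $n=0$ and $y\in\ker\kappa_2$.
\end{proof}

\section{Connected sum decompositions}\label{s:kneser}

We start by assembling what is known about the $L$-theory of a free product.

\begin{lemma}\label{lem:unil}
Let $\pi=G_1*G_2$ be finitely presented, with trivial orientation character. Then $L_4(\Z G_1)\oplus L_4(\Z G_2)\to L_4(\Z\pi)$ is onto.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the Bass--Serre tree. By Cappell's theorem \cite{Ca74}, the cokernel is a group $\UNil_4$, which is the relative term $H_4^\pi(\mathrm{pt},\mathcal T;\mathbf L)$ of the assembly map. Whitehead groups and reduced lower $K$-groups are additive under free products \cite{Wd78}. So the Rothenberg sequences allow us to use the decoration $\langle-\infty\rangle$.

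The tree $\mathcal T$ is a classifying space for the family $\mathcal F$ of subgroups conjugate into a factor. Let $\mathcal P$ be the union of $\mathcal F$ with the family of virtually cyclic subgroups. It is closed under passing to overgroups of index two in $\pi$. Since $\pi$ is hyperbolic relative to its factors, the $L$-theory assembly map for $\mathcal P$ is an isomorphism \cite{Ba17}.

Each group in $\mathcal P\setminus\mathcal F$ lies in a unique maximal one, namely the stabiliser of its axis in $\mathcal T$. This stabiliser is self-normalising and is isomorphic to $\Z$ or to the infinite dihedral group $D_\infty$. By \cite[\S2]{LW12}, the relative term is a direct sum over the conjugacy classes of these maximal groups. A copy of $\Z$ contributes zero. A copy of $D_\infty$ contributes $\UNil_4(\Z;\Z,\Z)$, which is also zero (see \cite{CD04}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
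(i) Choose a $2$-connected normal map $f\colon M\to X$ from a closed manifold. By \cite{KLT95}, we may stabilise $M$ so that $M=M_1\#M_2$ with $\pi_1(M_i)=G_i$. By Lemma~\ref{lem:unil}, we can write $-\theta(f)=x_1+x_2$ with $x_i\in L_4(\Z G_i)$.

Let $X_i=(M_i)_{x_i}$. The connected sum of the two maps from Lemma~\ref{lem:realise} is a $2$-connected normal map $X_1\#X_2\to M$ with surgery obstruction $-\theta(f)$. Its composite with $f$ has obstruction zero, so $X_1\#X_2\st X$ by Proposition~\ref{prop:zero}.

(ii) Let $\xi$ be the normal $1$-type of $\RP^4\#\RP^4$, so that $\pi=D_\infty$. The group $L_4(\Z\pi,w)$ has the summand
\[ \UNil_4(\Z;\Z^-,\Z^-)\cong\UNil_2(\Z;\Z,\Z), \]
which Cappell showed is not finitely generated (see \cite{Ca74,CD04}). The group $\pi_5(\Th\xi)$ is finitely generated, since $B$ has finite type. So $\OP(\xi)$ is infinite by \eqref{eq:LJQ}. The group $\Aut(\xi)$ is finite, because $\Out(\pi)$, $H^0(\pi;\Z/2)$ and $H^1(\pi;\Z/2)$ are. By Theorem~\ref{thm:main}, there are infinitely many $\st$-classes.

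If $X_1\#X_2$ has normal $1$-type $\xi$ and neither summand is simply connected, then each $X_i$ is non-orientable with fundamental group $\Z/2$. There are finitely many possibilities for its normal $1$-type $\xi_i$. The group $\pi_4(\Th\xi_i)$ is finitely generated and rationally trivial, and $L_4(\Z[\Z/2],-)\cong\Z/2$ by \cite[Theorem~13A.1]{Wa99}. So $\OP(\xi_i)$ is finite by \eqref{eq:LJQ}. Hence there are finitely many possibilities for each $X_i$ up to stabilisation, and therefore for $X_1\#X_2$.
\end{proof}

\section{Cancellation for Poincar\'e 4-complexes}\label{s:cancel}

We follow the strategy of \cite{HK93,Kh17}. For homotopy types there is no need to embed spheres, since a copy of $S$ can be removed by attaching two $3$-cells.

Let $Y$ be an oriented Poincar\'e $4$-complex with intersection form $\lambda$. Let $V\subseteq\pi_2(Y)$ be the kernel of $w_2$, which is a quadratic module over $\Lambda$. Let $p_1,q_1,\dots,p_r,q_r$ be the standard basis of the hyperbolic summand $H(\Lambda^r)\subseteq\pi_2(Y\#rS)$. An \emph{elementary transvection} is an isometry
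\[ x\mapsto x+v\lambda(u,x)-u\lambda(v,x)-ua\lambda(u,x), \]
where $u\in\{p_i,q_i\}$ for some $i$, the class $v\in V\oplus H(\Lambda^r)$ is orthogonal to $p_i$ and $q_i$, and $a+\overline a=\lambda(v,v)$.

\begin{lemma}\label{lem:transvection}
Every elementary transvection is induced by a homotopy self-equivalence of $Y\#rS$.
\end{lemma}

\begin{proof}
Choose a $2$-connected normal map $M\to Y$ from a closed smooth manifold. After stabilising $M$, we may assume that the kernel $K$ is free and that $M$ splits off a copy of $S$. There is an orthogonal decomposition
\[ \pi_2(M\#rS)=K\oplus\pi_2(Y\#rS). \]
An elementary transvection of the second summand, extended by the identity of $K$, is an elementary transvection for $M\#rS$. By Cappell--Shaneson \cite[Theorem~1.5]{CS71}, it is induced by a based diffeomorphism which is the identity on $\pi_1$.

Up to homotopy, $Y\#rS$ is obtained from $M\#rS$ by attaching $3$-cells along a basis of $K$. The diffeomorphism fixes this basis, so it extends to the required homotopy equivalence.
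\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Since the Euler characteristics agree, $X\#kS\simeq X'\#kS$ for some $k$. By induction, it is enough to treat $k=1$. So let
\[ Z=X\#S=X''\#rS,\qquad r\ge n+3. \]
The last summand of $X'\#S\simeq Z$ determines a hyperbolic pair $(p',q')$ in $V\oplus H(\Lambda^r)$, where $V$ is the kernel of $w_2$ on $\pi_2(X'')$.

By \cite[Proposition~2.2]{Kh17}, the ring $\Lambda$ is finite over a noetherian central subring of norms whose maximal spectrum has dimension $d=n+1$. Since $r\ge d+2$, Bass' theorem \cite[IV.3.4, IV.3.5]{Bs73} applies, as in the proof of \cite[Theorem~2.1]{Kh17}. It says that the group generated by the elementary transvections acts transitively on the hyperbolic pairs in $V\oplus H(\Lambda^r)$.

By Lemma~\ref{lem:transvection}, some self-equivalence of $Z$ takes $(p_r,q_r)$ to $(p',q')$. Therefore
\[ X\simeq Z\cup_{p_r}D^3\cup_{q_r}D^3\simeq Z\cup_{p'}D^3\cup_{q'}D^3\simeq X'.\qedhere \]
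\end{proof}

\begin{thebibliography}{KMM13}

\bibitem[Ba17]{Ba17} A.~Bartels, \emph{Coarse flow spaces for relatively hyperbolic groups}, Compos. Math. \textbf{153} (2017), 745--779.

\bibitem[Bs73]{Bs73} H.~Bass, \emph{Unitary algebraic $K$-theory}, Algebraic $K$-theory III, Lecture Notes in Math. 343, Springer, 1973, 57--265.

\bibitem[BB08]{BB08} H.-J.~Baues and B.~Bleile, \emph{Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. \textbf{8} (2008), 2355--2389.

\bibitem[Ca74]{Ca74} S.~E.~Cappell, \emph{Unitary nilpotent groups and Hermitian $K$-theory. I}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1117--1122.

\bibitem[CS71]{CS71} S.~E.~Cappell and J.~L.~Shaneson, \emph{On four dimensional surgery and applications}, Comment. Math. Helv. \textbf{46} (1971), 500--528.

\bibitem[CD04]{CD04} F.~X.~Connolly and J.~F.~Davis, \emph{The surgery obstruction groups of the infinite dihedral group}, Geom. Topol. \textbf{8} (2004), 1043--1078.

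\bibitem[CR17]{CR17} M.~Crabb and A.~Ranicki, \emph{The geometric Hopf invariant and surgery theory}, Springer, 2017.

\bibitem[Da05]{Da05} J.~F.~Davis, \emph{The Borel/Novikov conjectures and stable diffeomorphisms of $4$-manifolds}, Geometry and topology of manifolds, Fields Inst. Commun. 47, Amer. Math. Soc., 2005, 63--76.

\bibitem[Ha19]{Ha19} I.~Hambleton, \emph{Orientable $4$-dimensional Poincar\'e complexes have reducible Spivak fibrations}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3177--3179.

\bibitem[HK88]{HK88} I.~Hambleton and M.~Kreck, \emph{On the classification of topological $4$-manifolds with finite fundamental group}, Math. Ann. \textbf{280} (1988), 85--104.

\bibitem[HK93]{HK93} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. \textbf{443} (1993), 21--47.

\bibitem[HM78]{HM78} I.~Hambleton and R.~J.~Milgram, \emph{Poincar\'e transversality for double covers}, Canad. J. Math. \textbf{30} (1978), 1319--1330.

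\bibitem[HV93]{HV93} J.-C.~Hausmann and P.~Vogel, \emph{Geometry on Poincar\'e spaces}, Mathematical Notes 41, Princeton Univ. Press, 1993.

\bibitem[HRS05]{HRS05} F.~Hegenbarth, D.~Repov\v{s} and F.~Spaggiari, \emph{Connected sums of $4$-manifolds}, Topology Appl. \textbf{146/147} (2005), 209--225.

\bibitem[He77]{He77} H.~Hendriks, \emph{Obstruction theory in $3$-dimensional topology: an extension theorem}, J. London Math. Soc. (2) \textbf{16} (1977), 160--164.

\bibitem[Hi95]{Hi95} J.~A.~Hillman, \emph{Free products and $4$-dimensional connected sums}, Bull. London Math. Soc. \textbf{27} (1995), 387--391.

\bibitem[Hi20]{Hi20} J.~A.~Hillman, \emph{$PD_4$-complexes and $2$-dimensional duality groups}, 2019--20 MATRIX Annals, 57--109; arXiv:1303.5486.

\bibitem[HN26]{HN26} T.~Hofmann and J.~Nicholson, \emph{Second homotopy modules and infinite homotopy stable classes of four-manifolds}, arXiv:2611.31642.

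\bibitem[KNV25]{KNV25} D.~Kasprowski, J.~Nicholson and S.~Vesel\'a, \emph{Stable equivalence relations on $4$-manifolds}, Proc. Lond. Math. Soc. (3) \textbf{131} (2025), e70101; arXiv:2405.06637.

\bibitem[Kh17]{Kh17} Q.~Khan, \emph{Cancellation for $4$-manifolds with virtually abelian fundamental group}, Topology Appl. \textbf{220} (2017), 14--30; arXiv:1606.05968.

\bibitem[Kl99]{Kl99} J.~R.~Klein, \emph{Poincar\'e duality embeddings and fiberwise homotopy theory}, Topology \textbf{38} (1999), 597--620.

\bibitem[Kl26]{Kl26} J.~R.~Klein, \emph{Non-simply connected Poincar\'e surgery}, arXiv:2610.21100.

\bibitem[Kr99]{Kr99} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. (2) \textbf{149} (1999), 707--754.

\bibitem[KLT95]{KLT95} M.~Kreck, W.~L\"uck and P.~Teichner, \emph{Stable prime decompositions of four-manifolds}, Prospects in topology, Ann. of Math. Stud. 138, Princeton Univ. Press, 1995, 251--269.

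\bibitem[KMM13]{KMM13} P.~K\"uhl, T.~Macko and A.~Mole, \emph{The total surgery obstruction revisited}, M\"unster J. Math. \textbf{6} (2013), 181--269.

\bibitem[La22]{La22} M.~Land, \emph{Reducibility of low-dimensional Poincar\'e duality spaces}, M\"unster J. Math. \textbf{15} (2022), 47--81; arXiv:1711.08179.

\bibitem[LW12]{LW12} W.~L\"uck and M.~Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. \textbf{8} (2012), 497--555.

\bibitem[Ni26]{Ni26} J.~Nicholson, \emph{Stably free modules and stabilisation depth of $2$-complexes and $4$-manifolds}, arXiv:2612.17812.

\bibitem[Ra80]{Ra80} A.~Ranicki, \emph{The algebraic theory of surgery. II. Applications to topology}, Proc. London Math. Soc. (3) \textbf{40} (1980), 193--283.

\bibitem[Ra81]{Ra81} A.~Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Mathematical Notes 26, Princeton Univ. Press, 1981.

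\bibitem[Wd78]{Wd78} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. (2) \textbf{108} (1978), 135--256.

\bibitem[Wa67]{Wa67} C.~T.~C.~Wall, \emph{Poincar\'e complexes. I}, Ann. of Math. (2) \textbf{86} (1967), 213--245.

\bibitem[Wa99]{Wa99} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, second edition, Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\bibitem[We92]{We92} M.~Weiss, \emph{Visible $L$-theory}, Forum Math. \textbf{4} (1992), 465--498.

\end{thebibliography}

\end{document}
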